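# Lancaster distributions with negative binomial margins

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the bivariate distributions that have two given negative binomial margins and are diagonal in the corresponding Meixner polynomials. For margins of equal shape, Letac conjectured that all of them are mixtures of a classical one-parameter family. We show that this is false whenever the two margins differ. For arbitrary shapes we find the largest possible exponential rate of the canonical correlations, and we attain it by explicit distributions. We also prove that these distributions form a Choquet simplex if and only if one shape parameter reaches a certain threshold. From the threshold on, we classify them completely.

## Introduction

Let $\pi$ and $\pi'$ be probability measures with complete systems of orthonormal polynomials $P_n$ and $Q_n$, taken with positive leading coefficients. A pair $(X,Y)$ with margins $\pi,\pi'$ has a *Lancaster distribution* if
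$$
\mathbb E\,P_m(X)Q_n(Y)=\rho_n\,\delta_{mn},\qquad m,n=0,1,2,\dots
$$
The sequence $\rho=(\rho_n)$ of canonical correlations is then called a *Lancaster sequence*. It determines the distribution.

The problem of finding all Lancaster sequences for given margins goes back to [La]. It amounts to deciding when the bilinear sum $\sum\rho_nP_n(x)Q_n(y)$ is nonnegative. Each solution gives a two-component Gibbs sampler with polynomial eigenfunctions, see [DKS], [Le].

For equal Gaussian, gamma, Poisson or negative binomial margins the answer is classical: the extreme Lancaster sequences are geometric progressions, see [SB], [Gr1], [Gr2]. This paper deals with two different negative binomial margins. Set
$$
\pi_{a,p}(x)=(1-p)^a\,\frac{(a)_x}{x!}\,p^x,\qquad x\in\mathbb Z_+=\{0,1,2,\dots\},
$$
and take
$$
\pi=\pi_{a,p},\qquad \pi'=\pi_{b,q},\qquad a,b>0,\quad 0<q<p<1 .
$$
Let $\mathcal L$ be the convex set of Lancaster sequences for these margins. Put $c=\min(a,b)$ and $c'=\max(a,b)$.

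Two bounds on $\mathcal L$ are known. By the necessary condition of Tyan, Derin and Thomas [TDT], every $\rho\in\mathcal L$ has the form
$$
\rho_n=\sqrt{\frac{(c)_n}{(c')_n}}\,\int t^n\,\mu(dt) \tag{0.1}
$$
for a probability measure $\mu$ on $[0,1]$. In the other direction, (0.1) belongs to $\mathcal L$ whenever $\mu$ is carried by $[0,t_0]$, where
$$
t_0=\sqrt{q/p}.
$$
For $a=b$ the sequences $t^n$, $0\le t\le t_0$, appear in the work of Koudou [Ko]. They also describe the two-time laws of time-inhomogeneous linear birth and death processes [BO, §4.3]. Bivariate negative binomial laws with unequal shapes are constructed in [Ea] and [NOS].

Letac [Le] conjectured that for $a=b$ the sequences $t^n$, $0\le t\le t_0$, are the only extreme points of $\mathcal L$. One fact in favour of this is that $t^n\notin\mathcal L$ for $t>t_0$. The conjecture would force the measure $\mu$ in (0.1) to be carried by $[0,t_0]$.

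The correct endpoint turns out to be neither $t_0$ nor $1$. Define
$$
t_*=\sqrt{\frac qp}\cdot\frac{1+p}{1+q}\,,\qquad \theta=\frac{p-q}{1-pq}\,.
$$
Then $t_0<t_*<1$ and $0<\theta<1$.

**Theorem A.** *Let $a,b>0$ be arbitrary.*

(i) *For every $\rho\in\mathcal L$, the measure $\mu$ in (0.1) is carried by $[0,t_*]$.*

(ii) *The number $t_*$ cannot be decreased. If $b'>\max(a,b)$ and $b'\ge a+1+|a-1|\theta$, then*
$$
\rho_n=\frac{\sqrt{(a)_n(b)_n}}{(b')_n}\;t_*^{\,n}
$$
*is a Lancaster sequence.*

Hence Letac's conjecture for negative binomial margins fails for every shape and all $p\ne q$. For two geometric margins ($a=b=1$) a counterexample is
$$
\rho_n=\frac{t_*^{\,n}}{n+1}\,.
$$

The next result says when the conjecture has a replacement of the same form. Recall that a metrizable compact convex set is a *Choquet simplex* if and only if each of its points is a mixture of extreme points in exactly one way.

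**Theorem B.** *There is a number $b_*=b_*(a,\theta)>a$ with the following properties.*

(i) *If $b\ge b_*$, then $\mathcal L$ consists of all sequences (0.1) with $\mu$ a probability measure on $[0,t_*]$. It is a Choquet simplex with extreme points $\sqrt{(a)_n/(b)_n}\;t^n$, $0\le t\le t_*$.*

(ii) *If $0<b<b_*$, and in particular if $b=a$, then $\mathcal L$ is not a Choquet simplex.*

**Theorem C.** *The threshold satisfies*
$$
a(1+\theta)\le b_*\le a+1+|a-1|\,\theta .
$$
*If $a\ge 132\,\theta^{-2}(1-\theta^2)^{-1}$, then $b_*=a(1+\theta)$.*

For $a\ge1$ the two bounds differ by $1-\theta$. Between $a$ and $b_*$, the set $\mathcal L$ is cut out by finitely many inequalities as long as one stays away from $t_*$.

**Theorem D.** *Let $b>a$ and $0<t_1<t_*$. There is an $N$ such that, for a probability measure $\mu$ on $[0,t_1]$, the sequence (0.1) belongs to $\mathcal L$ if and only if*
$$
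\sum_{n\ge0}\rho_nP_n(x)Q_n(y)\ge0\qquad\text{for }0\le x,y\le N .
$$
*If such a $\mu$ gives an extreme point of $\mathcal L$, then its support has at most $(N+1)^2+1$ points.*

We do not obtain a list of the extreme points for $b<b_*$, nor a formula for $b_*$ when $a$ is small.

The proofs continue the classical distributions in the parameter $t$ beyond $t_0$, where they are in general signed measures. At $t=t_*$ the generating functions of their rows are governed by the powers of a Blaschke factor. An inequality of Koornwinder [Kw] then shows that a fixed amount of smoothing makes all rows nonnegative at once. For $t>t_*$, a singularity on the negative axis rules out positivity for every mixture.

Section 1 sets up the generating functions and recalls, with proofs, the known facts that we use. Sections 2 and 3 contain the proofs of Theorem A and Theorem B(i). Theorem C is completed in Section 4. Theorem D is proved in Section 5, and Theorem B(ii) in Section 6.

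## 1. Lancaster sequences and generating functions

In this section we allow $q\le p$. For a power series $f$, the notation $f\succeq0$ means that all its coefficients are nonnegative.

Put
$$
g_{a,p}(z)=\Bigl(\frac{1-p}{1-pz}\Bigr)^a,\qquad u=\frac{z-1}{1-pz},\qquad v=\frac{w-1}{1-qw}.
$$
The generating function and the self-duality of the Meixner polynomials [KS, §1.9] give
$$
\sum_x\pi(x)P_n(x)z^x=\sqrt{\frac{(a)_n\,p^n}{n!}}\;g_{a,p}(z)\,u^n. \tag{1.1}
$$
The leading coefficient of $P_n$ is $(1-p)^n/\sqrt{n!\,(a)_n\,p^n}$. The same formulas hold for $Q_n$, with $b,q,w,v$ in place of $a,p,z,u$.

For a bounded real sequence $\rho$, let $T_\rho:L^2(\pi')\to L^2(\pi)$ be the operator sending $Q_n$ to $\rho_nP_n$. Define
$$
K[\rho](x,y)=\langle \mathbf 1_x,T_\rho\mathbf 1_y\rangle=\pi(x)\pi'(y)\sum_n\rho_nP_n(x)Q_n(y).
$$
We have $|K[\rho](x,y)|\le\|\rho\|_\infty\sqrt{\pi(x)\pi'(y)}$. Therefore
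$$
\sum_{x,y}K[\rho](x,y)f(x)g(y)=\sum_x\pi(x)f(x)\,(T_\rho g)(x) \tag{1.2}
$$
holds, with absolute convergence, whenever $\sum|f|\sqrt{\pi}$ and $\sum|g|\sqrt{\pi'}$ are finite. This covers polynomials. It also covers $f(x)=z^x$ and $g(y)=w^y$ with $|z|<p^{-1/2}$ and $|w|<q^{-1/2}$.

A Lancaster sequence has $\rho_0=1$ and $|\rho_n|\le1$. By density of polynomials, its distribution is $K[\rho]$. Conversely, if $\rho_0=1$ and $K[\rho]\ge0$, then (1.2) shows that $K[\rho]$ is a Lancaster distribution with sequence $\rho$.

**Proposition 1.1** ([TDT]). *Every Lancaster sequence has the form (0.1) for a unique probability measure $\mu$ on $[0,1]$.*

*Proof.* The argument does not use the order of $p$ and $q$, so we may assume $a\le b$. Since $\mathbb E[Q_n(Y)\mid X]=\rho_nP_n(X)$, the function $\mathbb E[Y^n\mid X=x]$ is a polynomial in $x$ of degree at most $n$. Its coefficient of $x^n$ is
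$$
\rho_n\sqrt{\frac{(b)_n}{(a)_n}}\;L^n,\qquad L=\frac{(1-p)\sqrt q}{(1-q)\sqrt p}.
$$
Thus, as $x\to\infty$, the $n$th moment of $Y/(Lx)$ given $X=x$ tends to $\rho_n\sqrt{(b)_n/(a)_n}$. A weak limit point of these conditional laws is a probability measure $\mu$ on $[0,\infty)$ with these moments. The moments grow at most polynomially, so $\mu$ is carried by $[0,1]$. A measure on $[0,1]$, even a signed one, is determined by its moments. ∎

It is convenient to replace $t$ by $s=t\sqrt{pq}$. The points $t_0$ and $t_*$ become
$$
q\qquad\text{and}\qquad s_*=\frac{q(1+p)}{1+q}.
$$
Let $\nu$ be the image of $\mu$ under this change of variable. We write $K_\nu$ for the kernel $K[\rho]$ of the sequence (0.1), and $K_s$ when $\nu=\delta_s$. Superscripts, as in $K_s^{a,b}$, indicate the shapes when necessary. We call a probability measure $\nu$ on $[0,\sqrt{pq}\,]$ *admissible* if $K_\nu\ge0$. Thus $\mathcal L$ is identified with the set of admissible measures.

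By (1.1) and (1.2),
$$
\sum_{x,y}K_\nu(x,y)z^xw^y=g_{a,p}(z)\,g_{b,q}(w)\,F_\nu(uv),\qquad F_\nu(\omega)=\int(1-s\omega)^{-c}\,\nu(ds). \tag{1.3}
$$
In particular $K_\nu=\int K_s\,\nu(ds)$, and each entry of $K_s$ is continuous in $s$. Differentiating (1.3) in $w$ at $(z,w)=(0,1)$, we get
$$
\sum_y y\,K_\nu(0,y)=\frac{(1-p)^a}{1-q}\Bigl(bq-c\int s\,\nu(ds)\Bigr). \tag{1.4}
$$

To describe the rows of $K_s$, set
$$
\alpha=\frac{p-s}{1-s},\qquad \beta=\frac{s-q}{q(1-s)},\qquad \gamma=\frac{s-pq}{q(1-s)},\qquad m(w)=\frac{\alpha+\gamma w}{1+\beta w}.
$$
One checks that
$$
\alpha+\gamma=1+\beta,\qquad \gamma-\alpha\beta=(1+\beta)(1-\alpha)\ge0. \tag{1.5}
$$

**Proposition 1.2.** *Let $d=b-a\ge0$. For every $x\in\mathbb Z_+$,*
$$
\sum_yK_s(x,y)\,q^{-y}w^y=\frac{(1-p)^a(1-q)^b}{(1-s)^a}\,\frac{(a)_x}{x!}\,(1-w)^{-d}\,h(w), \tag{1.6}
$$
*where $h(w)=(1+\beta w)^{-a}m(w)^x$. The coefficients $h_k$ of $h$ satisfy, with $h_{-1}=0$,*
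$$
\alpha(k+1)h_{k+1}=\bigl[x(\gamma-\alpha\beta)-a\alpha\beta-(\gamma+\alpha\beta)k\bigr]h_k-\beta\gamma(k-1+a)h_{k-1}. \tag{1.7}
$$

*Proof.* Here $c=a$. With $w$ replaced by $w/q$, the right-hand side of (1.3) becomes
$$
\frac{(1-p)^a(1-q)^b}{(1-s)^a}\,(1-w)^{-d}\,\bigl[1+\beta w-z(\alpha+\gamma w)\bigr]^{-a}.
$$
Its coefficient of $z^x$ is (1.6). Relation (1.7) is the coefficient of $w^k$ in
$$
(\alpha+\gamma w)(1+\beta w)\,h'(w)=\bigl[x(\gamma-\alpha\beta)-a\beta(\alpha+\gamma w)\bigr]h(w).\qquad∎
$$

**Corollary 1.3** (cf. [Ko], [BO, §4.3]). *For all $a,b>0$ and $0\le s\le q$ we have $K_s\ge0$. If $0<s<q$, all entries of $K_s$ are strictly positive.*

*Proof.* Let $b\ge a$. For $s\le q$ we have $\alpha\ge0$ and $\beta\le0$. Hence $(1+\beta w)^{-a}\succeq0$ and
$$
m(w)=\alpha+\frac{(\gamma-\alpha\beta)w}{1+\beta w}\succeq0.
$$
For $s<q$ we have $m(0)>0$, and all coefficients of $(1+\beta w)^{-a}$ are positive. Both claims now follow from (1.6).

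If $b<a$, then by (1.3) the kernel $K_s^{a,b}$ is the convolution of $K_s^{b,b}$ with $\pi_{a-b,p}$ in the variable $x$. ∎

Two operations on kernels will be used below.

**Lemma 1.4.** (i) *If $K_s\ge0$ and $0\le\tau\le1$, then $K_{\tau s}\ge0$.*

(ii) *Let $b'>c'$. Let $\nu$ be the law of $sW$, where $W$ has the beta distribution with parameters $c'$ and $b'-c'$. Then*
$$
K^{a,b}_\nu(x,y)=\sum_{y'\ge y}K_s^{a,b'}(x,y')\,\Lambda(y',y) \tag{1.8}
$$
*for some nonnegative numbers $\Lambda(y',y)$.*

*Proof.* Let $\rho$ refer to the margins $\pi_{a,p},\pi_{b',q}$, and let $\rho'$ refer to $\pi_{b',q},\pi_{b,q}$. The identity $T_{\rho\rho'}=T_\rho T_{\rho'}$ reads
$$
K[\rho\rho'](x,y)=\sum_{y'}K[\rho](x,y')\,\frac{K[\rho'](y',y)}{\pi_{b',q}(y')}.
$$

For (i), take $b'=b$ and $\rho'_n=\tau^n$. Then $K[\rho']\ge0$ by Corollary 1.3 for two equal margins.

For (ii), take $\rho'_n=\sqrt{(b)_n/(b')_n}$. Up to transposition, $K[\rho']$ is the kernel (1.6) with shapes $b,b'$ and $p=q=s$. In that case $\alpha=\beta=0$ and $m(w)=w$. So $K[\rho'](y',y)$ is nonnegative and vanishes for $y'<y$.

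The sequence of $K_s^{a,b'}$ is $\rho_n=\sqrt{(a)_n/(b')_n}\;t^n$, with $t=s/\sqrt{pq}$. Hence
$$
\rho_n\rho'_n=\frac{\sqrt{(a)_n(b)_n}}{(b')_n}\,t^n=\sqrt{\frac{(c)_n}{(c')_n}}\;\mathbb E\,(tW)^n, \tag{1.9}
$$
which is the sequence of $K^{a,b}_\nu$. ∎

## 2. The upper bound

From now on $q<p$. We use Pringsheim's theorem: a power series with nonnegative coefficients and finite radius of convergence $R>0$ is singular at the point $R$.

**Proposition 2.1.** *Every admissible measure is carried by $[0,s_*]$.*

*Proof.* Let $\nu$ be admissible and let $\sigma$ be the largest point of its support. Suppose that $\sigma>s_*$. Note that $\sigma\le\sqrt{pq}<1$.

The function $F_\nu$ is holomorphic in $\mathbb C\setminus[1/\sigma,\infty)$. Its Taylor series at $0$ has nonnegative coefficients and radius of convergence $1/\sigma$. Hence $F_\nu$ is singular at $1/\sigma$.

Substitute $z=\zeta$ and $w=\zeta/q$ in (1.3). The result is a power series $H(\zeta)\succeq0$. The zero of $u$ at $\zeta=1$ cancels the pole of $v$, and near the origin
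$$
H(\zeta)=\frac{(1-p)^a(1-q)^b}{(1-p\zeta)^a(1-\zeta)^b}\;F_\nu(\ell(\zeta)),\qquad \ell(\zeta)=\frac{q-\zeta}{q(1-p\zeta)}. \tag{2.1}
$$
The function $\ell$ has negative derivative on $[-1,1]$, and
$$
\ell(0)=1,\qquad \ell(-1)=1/s_*.
$$

For $0\le\zeta<1$ we have $\ell(\zeta)\le1<1/\sigma$, so (2.1) continues $H$ analytically along $[0,1)$. By Pringsheim's theorem, the series $H$ converges in the whole open unit disc.

Since $1<1/\sigma<1/s_*$, there is a point $\zeta_0\in(-1,0)$ with $\ell(\zeta_0)=1/\sigma$. Identity (2.1) holds along $(\zeta_0,0]$. Near $\zeta_0$ the function $H$ is holomorphic, the prefactor in (2.1) is holomorphic and nonzero, and $\ell$ is invertible. Therefore $F_\nu$ extends holomorphically to a neighbourhood of $1/\sigma$. This is a contradiction. ∎

This proves Theorem A(i). It also identifies $\mathcal L$ with a weakly closed convex set of probability measures on $[0,s_*]$. In particular, $\mathcal L$ is compact and metrizable.

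## 3. The critical kernel

At $s=s_*$ we have $\alpha=\beta=\theta$ and $\gamma=1$. Thus $m$ becomes the Blaschke factor
$$
m_*(w)=\frac{\theta+w}{1+\theta w}.
$$
By (1.6), for $b=a+d\ge a$ the condition $K_{s_*}\ge0$ is equivalent to
$$
(1-w)^{-d}(1+\theta w)^{-a}\,m_*(w)^x\succeq0\qquad\text{for all }x\in\mathbb Z_+. \tag{3.1}
$$

We derive (3.1) from the following inequality of Koornwinder [Kw]. Its short proof by MacMahon's master theorem is due to Ismail and Tamhankar [IT]; see also [GRZ].

**Lemma 3.1.** *Let $0\le\theta\le1$ and $\lambda=1-\theta$. Then*
$$
\frac1{1-\theta z_1-\lambda z_2-\lambda z_1z_3-\theta z_2z_3+z_1z_2z_3}\succeq0 .
$$

*Proof.* The denominator equals $\det(1-\operatorname{diag}(z_1,z_2,z_3)M)$, where
$$
M=\begin{pmatrix}\theta&-\sqrt{\theta\lambda}&\sqrt\lambda\\-\sqrt{\theta\lambda}&\lambda&\sqrt\theta\\ \sqrt\lambda&\sqrt\theta&0\end{pmatrix}.
$$
By the master theorem, the coefficient of $z_1^iz_2^jz_3^k$ equals the coefficient of $x_1^ix_2^jx_3^k$ in $L_1^iL_2^jL_3^k$, where $L_r=\sum_l M_{rl}x_l$.

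Introduce the rotated coordinates
$$
\xi=\sqrt\theta\,x_1-\sqrt\lambda\,x_2,\qquad \eta=\sqrt\lambda\,x_1+\sqrt\theta\,x_2 .
$$
Then $L_3=\eta$ and
$$
L_1=\sqrt\theta\,\xi+\sqrt\lambda\,x_3,\qquad L_2=-\sqrt\lambda\,\xi+\sqrt\theta\,x_3 .
$$
These are the expressions of $x_1,x_2$ through $\xi,\eta$, with $\eta$ replaced by $x_3$.

Put $n=i+j-k$. The required coefficient vanishes if $n<0$. Otherwise it equals $UV$, where $U$ is the coefficient of $\xi^n\eta^k$ in $x_1^ix_2^j$ and $V$ is the coefficient of $x_1^ix_2^j$ in $\xi^n\eta^k$.

The inner product $\langle f,g\rangle=(f(\partial)g)(0)$ on real polynomials is symmetric and rotation invariant. Computing $\langle x_1^ix_2^j,\xi^n\eta^k\rangle$ in the two coordinate systems gives $n!\,k!\,U=i!\,j!\,V$. Hence $UV\ge0$. ∎

**Corollary 3.2.** *For every $x\in\mathbb Z_+$,*
$$
f_x(w):=\frac{m_*(w)^x}{(1-w)(1+\theta w)}\succeq0 .
$$

*Proof.* For $z_1=z$ and $z_2=z_3=w$, the denominator in Lemma 3.1 factors as
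$$
(1-w)\bigl(1+\theta w-z(\theta+w)\bigr).
$$
The coefficient of $z^x$ in its reciprocal is $f_x(w)$. ∎

**Proposition 3.3.** *The set of $b\ge a$ for which $K_{s_*}^{a,b}\ge0$ is a half-line $[b_*,\infty)$. Its endpoint depends only on $a$ and $\theta$, and*
$$
a(1+\theta)\le b_*\le a+1+|a-1|\theta .
$$

*Proof.* Condition (3.1) involves only $a$, $\theta$ and $d$. It is closed in $d$. It is preserved when $d$ increases, because $(1-w)^{-\varepsilon}\succeq0$ for $\varepsilon>0$.

For $x=0$, the coefficient of $w$ in (3.1) is $d-a\theta$. This gives the lower bound.

The series in (3.1) is the product of $f_x(w)$ and
$$
(1-w)^{1-d}(1+\theta w)^{1-a}=\exp\sum_{k\ge1}\frac{d-1+(a-1)(-\theta)^k}{k}\,w^k .
$$
If $d\ge1+|a-1|\theta$, all coefficients in the exponent are nonnegative. Then (3.1) follows from Corollary 3.2. ∎

*Proof of Theorem A(ii).* By Proposition 3.3, $K_{s_*}^{a,b'}\ge0$. Hence the kernel (1.8) with $s=s_*$ is nonnegative. Its sequence is (1.9) with $t=t_*$. ∎

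*Proof of Theorem B(i).* If $b\ge b_*$, then $K_s\ge0$ for all $s\in[0,s_*]$ by Lemma 1.4(i). So every probability measure on $[0,s_*]$ is admissible. By Proposition 2.1 there are no others. The probability measures on a compact interval form a Choquet simplex, and its extreme points are the point masses. ∎

*Comments.* 1. If $b\le a$, then (1.4) forces $\int s\,\nu(ds)\le q$ for every admissible $\nu$. So no point mass in $(q,s_*]$ is admissible, although some admissible measures have all of $[0,s_*]$ as their support.

2. The correlation coefficient of $X$ and $Y$ is $\rho_1$. Its maximum over $\mathcal L$ is therefore $\sqrt{b/a}\;t_0$ for $b\le a$, and $\sqrt{a/b}\;t_*$ for $b\ge b_*$.

## 4. The value of the threshold

We now prove that (3.1) holds with $d=a\theta$ when $a$ is large. For this value of $d$, the quotient of the series (3.1) by $f_x$ has some negative coefficients. We therefore need a stronger form of Corollary 3.2. Throughout the section,
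$$
\lambda=1-\theta,\qquad C=11/\theta,\qquad \Theta(w)=1-\lambda w+C(w^2+w^3+w^4).
$$

**Lemma 4.1.** *For every $x\in\mathbb Z_+$ we have $\Theta f_x\succeq0$.*

*Proof.* Let $S_y\ge0$ be the coefficients of $f_x$, with $S_y=0$ for $y<0$. We must show that
$$
\lambda S_{y-1}\le S_y+C(S_{y-2}+S_{y-3}+S_{y-4}),\qquad y\ge1. \tag{4.1}
$$
The differences $h_k=S_k-S_{k-1}$ are the coefficients of $(1+\theta w)^{-1}m_*(w)^x$. Put $\kappa=x(1-\theta^2)$. Relation (1.7) with $a=1$ and $s=s_*$ becomes
$$
\theta(k+1)h_{k+1}=\bigl[\kappa-\theta^2-(1+\theta^2)k\bigr]h_k-\theta k\,h_{k-1}. \tag{4.2}
$$
For $k=0$ this gives $h_1\ge-\theta h_0$, that is, $S_1\ge\lambda S_0$. So we may assume $y\ge2$.

Suppose first that $\kappa\ge4y$. For $0\le k<y$ we then have $\kappa\ge(1+\theta)^2k+\theta+\theta^2$. By (4.2), the inequalities $h_k\ge h_{k-1}\ge0$ imply $h_{k+1}\ge h_k$. Induction from $h_0>h_{-1}=0$ gives $h_y\ge0$, and (4.1) follows.

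Suppose now that $\kappa<4y$, so that $\kappa<8(y-1)$. Relation (4.2) with $k=y-2$ gives
$$
|h_{y-1}|\le\frac{10}\theta\,|h_{y-2}|+|h_{y-3}|.
$$
Since $|h_k|\le S_k+S_{k-1}$, we obtain
$$
S_{y-1}\le S_{y-2}+|h_{y-1}|\le C(S_{y-2}+S_{y-3}+S_{y-4}).
$$
This again implies (4.1). ∎

*Proof of Theorem C.* The two bounds are contained in Proposition 3.3. Assume that $a\ge132\,\theta^{-2}(1-\theta^2)^{-1}$, and put $B=a\theta(1+\theta)$. The assumption says exactly that
$$
\lambda B\ge12C. \tag{4.3}
$$
In particular $B\ge132$. Write
$$
E(w)=(1-w)^{-a\theta}(1+\theta w)^{-a}=\sum_k e_kw^k,\qquad \Phi(w)=(1-w)(1+\theta w)E(w)=\sum_k\varphi_kw^k .
$$
For $d=a\theta$, the series in (3.1) is $\Phi f_x$. By Corollary 3.2 and Lemma 4.1, it suffices to prove that
$$
\Phi(w)-\Bigl(1+\frac B4w^2\Bigr)\Theta(w)\succeq0. \tag{4.4}
$$

The function $E$ satisfies $(1-\lambda w-\theta w^2)E'=BwE$. Hence $e_0=1$, $e_1=0$, and for $k\ge2$
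$$
ke_k=\lambda(k-1)e_{k-1}+\bigl(\theta(k-2)+B\bigr)e_{k-2},\qquad k\varphi_k=(B-2\theta)e_{k-2}-\lambda e_{k-1}. \tag{4.5}
$$
Thus $e_k>0$ for $k\ge2$, with $e_2=B/2$, $e_3=\lambda B/3$ and $e_4\ge B^2/8$. Also
$$
\varphi_0=1,\qquad\varphi_1=-\lambda,\qquad\varphi_2=\frac B2-\theta,\qquad\varphi_3=-\frac{\lambda B}6 .
$$

For $k\ge3$, the first relation in (4.5) gives $e_k/e_{k-1}\ge2\lambda/3$, with equality at $k=3$. Inserting this lower bound into the same relation, we get for $k\ge4$
$$
\lambda\,\frac{e_k}{e_{k-1}}\le\lambda^2+\frac32\Bigl(\theta+\frac B4\Bigr)\le\frac32+\frac{3B}8 .
$$
The last bound also holds for $k=3$. The second relation in (4.5) now yields
$$
k\varphi_k\ge\Bigl(\frac{5B}8-\frac72\Bigr)e_{k-2}\ge\frac B2\,e_{k-2},\qquad k\ge4 .
$$
So $\varphi_k\ge0$ for all $k\ge4$, and
$$
\varphi_4\ge\frac{B^2}{16},\qquad\varphi_5\ge\frac{\lambda B^2}{30},\qquad\varphi_6\ge\frac{B^3}{96}.
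$$

In (4.4), the coefficients of $w^0$ and $w^1$ vanish. The coefficients of $w^2,\dots,w^6$ are
$$
\frac B4-\theta-C,\qquad \frac{\lambda B}{12}-C,\qquad \varphi_4-C-\frac{CB}4,\qquad \varphi_5-\frac{CB}4,\qquad \varphi_6-\frac{CB}4 .
$$
All five are nonnegative by (4.3). The remaining coefficients are $\varphi_k$ with $k\ge7$. This proves (4.4). ∎

*Comment.* Some restriction on $a$ is necessary. The coefficient of $w^2$ in $E(w)m_*(w)$ is $\theta(1+\theta)(a\theta/2-\lambda)$. Hence $b_*>a(1+\theta)$ when $a<2(1-\theta)/\theta$.

## 5. Subcritical kernels

Let $s<s_*$. We show that any positive excess $b-a$, however small, leaves only finitely many negative entries in $K_s$.

**Proposition 5.1.** *Let $b>a$ and $s_1<s_*$. There is an $N$ such that $K_s(x,y)\ge0$ whenever $0\le s\le s_1$ and $\max(x,y)>N$.*

*Proof.* By Corollary 1.3 we may restrict $s$ to $[q,s_1]$. By compactness, it is enough to find an $N$ that works in a neighbourhood of each point of this interval.

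The parameter $\alpha$ decreases with $s$, the parameter $\beta$ increases, and both equal $\theta$ at $s_*$. Together with (1.5), this shows that for $q\le s<s_*$
$$
0\le\beta<\alpha<1,\qquad 0<\gamma<1,\qquad \gamma>\alpha\beta,\qquad m(1)=1 .
$$

*Step 1: choice of constants.* Fix $s\in[q,s_1]$ and choose $R>1$ with
$$
\beta\gamma R^2<\alpha. \tag{5.1}
$$
Then $(\beta R)^2\le\alpha\beta/\gamma<1$. On the circle $w=Re^{i\phi}$, the quantity $|m(w)|^2$ is a fractional-linear function of $\cos\phi$. Its derivative has the sign of $(\gamma-\alpha\beta)(\alpha-\beta\gamma R^2)$, which is positive. Hence $|m(w)|\le m(R)$ on this circle. By Cauchy's estimate, the coefficients of $h(w)=(1+\beta w)^{-a}m(w)^x$ satisfy
$$
|h_k|\le(1-\beta R)^{-a}\,m(R)^xR^{-k}. \tag{5.2}
$$

By (5.1), the function
$$
\chi(r)=\frac{r\,m'(r)}{m(r)}=\frac{\gamma-\alpha\beta}{\alpha/r+\gamma+\alpha\beta+\beta\gamma r}
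$$
is strictly increasing on $[1,R]$. So
$$
\log m(R)=\int_1^R\chi(r)\,\frac{dr}r<\chi(R)\log R,
$$
and we can choose $\eta>0$ with
$$
m(R)<R^{\eta},\qquad \eta<\chi(R). \tag{5.3}
$$
The strict inequalities (5.1) and (5.3) persist, with the same $R$ and $\eta$, on a compact neighbourhood of $s$ in $[q,s_1]$. All estimates below are uniform on this neighbourhood.

*Step 2: for large $x$, we have $h_k>0$ whenever $k\le\eta x$.* We start from $h_0=\alpha^x>0$. Suppose that $h_k>0$ and $0\le h_{k-1}\le Rh_k$. By (1.7),
$$
\alpha(k+1)h_{k+1}\ge\bigl[x(\gamma-\alpha\beta)-a\alpha\beta-(\gamma+\alpha\beta)k-\beta\gamma R(k+a)\bigr]h_k .
$$
Hence $h_{k+1}\ge h_k/R$, provided that
$$
(\gamma-\alpha\beta)\Bigl(x-\frac k{\chi(R)}\Bigr)\ge\frac\alpha R+a\beta(\alpha+\gamma R).
$$
Since $\eta<\chi(R)$, this holds for all $k\le\eta x$ once $x$ is large. The claim follows by induction.

*Step 3: the weights.* For $d>0$, let $A_j=(d)_j/j!$ be the coefficients of $(1-w)^{-d}$, with $A_j=0$ for $j<0$. Then
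$$
A_{y-k}\le(1+k/d)\,A_y,\qquad y,k\ge0. \tag{5.4}
$$
For $d\ge1$ this holds because $A_j$ is nondecreasing. For $d\le1$ the sequence $(A_j)_{j\ge0}$ is nonincreasing and log-convex, with $A_0=1$. In that case $A_y\ge A_kA_{y-k}$, and $A_k\ge d/k$ for $k\ge1$, which gives (5.4).

*Step 4: the rows with large $x$.* We show that $(1-w)^{-d}h(w)\succeq0$ for large $x$. This property is preserved when $d$ increases, so in this step we may assume $d\le1$.

For $y\le\eta x$, the coefficient of $w^y$ is positive by Step 2. For $y>\eta x$ we use Step 2, the monotonicity of $A_j$, inequality (5.4), and the identity $\sum_kh_k=h(1)=(1+\beta)^{-a}$. They give
$$
\begin{aligned}
\frac1{A_y}\sum_kh_kA_{y-k}&\ge\sum_{k\le\eta x}h_k-\sum_{k>\eta x}\Bigl(1+\frac kd\Bigr)|h_k|\\
&\ge(1+\beta)^{-a}-\sum_{k>\eta x}\Bigl(2+\frac kd\Bigr)|h_k| .
\end{aligned}
$$
By (5.2), the last sum is $O\bigl(x\,(m(R)R^{-\eta})^x\bigr)$. It tends to $0$ by (5.3). In view of (1.6), there is an $x_0$ such that all rows of $K_s$ with $x>x_0$ are nonnegative.

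*Step 5: the remaining rows.* Let $d=b-a$ and $x\le x_0$. By (5.2),
$$
\Bigl|\frac1{A_y}\sum_kh_kA_{y-k}-(1+\beta)^{-a}\Bigr|\le\operatorname{const}\cdot\sum_kR^{-k}\Bigl|\frac{A_{y-k}}{A_y}-1\Bigr| .
$$
For fixed $k$, the ratio $A_{y-k}/A_y$ tends to $1$ as $y\to\infty$. By (5.4) and dominated convergence, the right-hand side tends to $0$. Hence $K_s(x,y)>0$ for $x\le x_0$ and all sufficiently large $y$. ∎

*Proof of Theorem D.* Take $N$ from Proposition 5.1 with $s_1=t_1\sqrt{pq}$. If $\nu$ is carried by $[0,s_1]$, then $K_\nu(x,y)\ge0$ outside the square $0\le x,y\le N$. This proves the first claim.

Suppose that such a $\nu$ is admissible and that its support has more than $(N+1)^2+1$ points. Then $L^\infty(\nu)$ has dimension greater than $(N+1)^2+1$. So it contains a nonzero real function $\psi$ with
$$
\int\psi\,d\nu=0,\qquad \int K_s(x,y)\,\psi(s)\,\nu(ds)=0\quad\text{for }0\le x,y\le N .
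$$
For small $\varepsilon>0$, both measures $(1\pm\varepsilon\psi)\nu$ are admissible by the first claim. Thus $\nu$ is not extreme. ∎

## 6. Failure of the simplex property

**Lemma 6.1.** *If $0<b<b_*$, there is a probability measure $\nu$ on $[0,s_*]$ such that the set $\{(x,y):K_\nu(x,y)<0\}$ is finite and nonempty.*

*Proof.* Let $a<b<b_*$. Then $K_{s_*}$ has a negative entry. By continuity, so does $K_s$ for some $s<s_*$. By Proposition 5.1 we may take $\nu=\delta_s$.

Let $b\le a$, so that $c=b$ and $c'=a$. Choose $s\in(q,s_*)$ and then $b'\in(a,\,as/q)$. Let $\nu$ be the measure of Lemma 1.4(ii).

By Proposition 5.1, the kernel $K_s^{a,b'}$ is nonnegative outside some square $0\le x,y'\le N$. The sum in (1.8) runs over $y'\ge y$, so $K_\nu^{a,b}$ is nonnegative outside the same square.

The mean of $\nu$ is $as/b'>q$. By (1.4), the row $x=0$ of $K_\nu^{a,b}$ contains a negative entry. ∎

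*Proof of Theorem B(ii).* Let $\mathcal C$ be the cone of all nonnegative kernels $K[\rho]$ with bounded $\rho$. The total mass of $K[\rho]$ is $\rho_0$, so $\mathcal C$ is the cone with base $\mathcal L$. The order that $\mathcal C$ induces on itself is the entrywise order. By Proposition 1.1, each element of $\mathcal C$ is represented by a unique finite positive measure, and this representation is additive.

Suppose that $\mathcal L$ is a Choquet simplex. By the Choquet–Meyer theorem [Ph, §10], the cone $\mathcal C$ is a lattice. It therefore has the Riesz decomposition property: if $J,K,K'\in\mathcal C$ and $J\le K+K'$, then $J=J_1+J_2$ with $J_1,J_2\in\mathcal C$, $J_1\le K$ and $J_2\le K'$.

Let $\Pi=\pi\otimes\pi'=K_0$. Its measure is $\delta_0$, so $\Pi$ spans an extreme ray of $\mathcal C$. For $K\in\mathcal C$ put
$$
I(K)=\inf_{x,y}\frac{K(x,y)}{\Pi(x,y)} .
$$
Apply the decomposition property to $J=I(K+K')\,\Pi$. Both $J_1$ and $J_2$ must be multiples of $\Pi$, and so
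$$
I(K+K')\le I(K)+I(K'). \tag{6.1}
$$
We now construct two kernels that violate (6.1).

Take $\nu$ from Lemma 6.1, and let $Z$ be the finite nonempty set on which $K_\nu<0$. Put
$$
M=-\min_Z\frac{K_\nu}{\Pi}>0,\qquad K=K_\nu+M\,\Pi .
$$
Then $K\in\mathcal C$ and $I(K)=0$. Moreover, $K\ge M\,\Pi$ outside $Z$.

Next take $K'=K_{q/2}$. By Corollary 1.3, all its entries are positive. We have $I(K')=0$, because otherwise $K'-\varepsilon\Pi$ would lie in $\mathcal C$ for some $\varepsilon>0$, whereas its measure $\delta_{q/2}-\varepsilon\delta_0$ is not positive.

On the other hand,
$$
I(K+K')\ge\min\Bigl(M,\ \min_Z\frac{K'}{\Pi}\Bigr)>0 .
$$
This contradicts (6.1). ∎
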